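\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[T1]{fontenc}
\usepackage{mathptmx}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{conjecture}[lemma]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{question}[lemma]{Question}
\numberwithin{equation}{section}

\newcommand{\define}[1]{{\bfseries\itshape #1}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
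\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Sym}{Sym}

\begin{document}

\title[Bilinear equations of general points]%
  {Bilinear equations of general points in a product of projective spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  The bilinear forms vanishing on general points of $\PP^m \times \PP^n$
  generate an ideal that is usually not saturated. Telen and Vannieuwenhoven
  conjectured exactly when this ideal agrees with the ideal of the points in
  bidegree $(d,1)$, which determines the size of the matrix in their algorithm
  for tensor decomposition. For each $m$ and $d$, we prove their conjecture for
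  all but finitely many $n$. When $d = 2$ or $m \leq 2$, we prove it for every
  $n$. The main tool is a maximal rank theorem that applies to any subspace of an
  irreducible representation of a connected group.
\end{abstract}

\maketitle

\setcounter{section}{1}

\noindent
A finite set of points is often cut out by far fewer equations than are needed to
generate its ideal. The price for this economy is an irrelevant component, which
inflates the Hilbert function in low degrees. In tensor decomposition, one has no
choice but to pay it. A general tensor of rank $r \leq \ell + 1$ in
$\CC^{\ell+1} \otimes \CC^{m+1} \otimes \CC^{n+1}$ reveals, through the kernel of
a flattening, only the bilinear forms vanishing on $r$ unknown points of
$\PP^m \times \PP^n$. The normal form algorithm of Telen and
Vannieuwenhoven~\cite{TV} recovers the points by linear algebra in a bidegree
$(d,1)$, with $d \geq 2$, where the irrelevant component is no longer visible. Its
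cost is therefore governed by the least such $d$.

To make this precise, let $S := \CC[x_0, \dotsc, x_m, y_0, \dotsc, y_n]$ be the
bigraded Cox ring of $\PP^m \times \PP^n$. Given a set $Z$ of $r$ points, let
$J \subset S$ be the ideal generated by the forms of bidegree $(1,1)$ that vanish
on $Z$, and set $h_Z(d) := \dim (S/J)_{(d,1)}$. For $d \geq 2$, consider the
integers
\begin{equation}
  \label{eqn:uw}
  u := \binom{m+d-1}{m} - 1
  \qquad \text{and} \qquad
  w := (m+1) \binom{m+d-1}{m} - \binom{m+d}{m} \, .
\end{equation}
If the points impose independent conditions on bilinear forms, then we have
$h_Z(d) \geq r$, and counting the multiples of the $(m+1)(n+1) - r$ generators of
$J$ gives $h_Z(d) \geq r + ru - (n+1)w$. The following prediction says that this
count is the only obstruction to equality; see Conjecture~1 in \cite{TV}.

\begin{conjecture}[Telen--Vannieuwenhoven]
  \label{con:TV}
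  Fix $m, n \geq 1$ and $d \geq 2$. If $Z \subset \PP^m \times \PP^n$ consists of
  $r$ general points and $r \leq \min \{ (n+1)w/u, \, mn \}$, then we have
  $h_Z(d) = r$.
\end{conjecture}

\noindent
Telen and Vannieuwenhoven verified this by computer in a finite range of formats.
Our main result proves the conjecture once $n$ exceeds an explicit bound. It also
computes the Hilbert function on the other side of the threshold.

\begin{theorem}
  \label{thm:main}
  Fix $m \geq 1$ and $d \geq 2$, and assume that $n + 1 \geq w^{24}$. If
  $Z \subset \PP^m \times \PP^n$ consists of $r \leq (m+1)(n+1)$ general points,
  then we have
  \[
    h_Z(d) = r + \max \{ 0, \, ru - (n+1)w \} \, .
  \]
  In particular, for each $m$ and $d$, Conjecture~\ref{con:TV} holds for all but
  finitely many $n$.
\end{theorem}

\noindent
This formula has no error term and requires no divisibility of $n+1$ or $r$.
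Different arguments, appearing in Sections~\ref{sec:two} and~\ref{sec:plane},
remove the hypothesis on $n$ in the lowest degree and in the lowest dimensions.

\begin{theorem}
  \label{thm:small}
  Conjecture~\ref{con:TV} holds in each of the following cases:
  \begin{enumerate}
  \item[(i)] $d = 2$, with $m$ and $n$ arbitrary;
  \item[(ii)] $m \leq 2$, with $d$ and $n$ arbitrary.
  \end{enumerate}
\end{theorem}

\noindent
These theorems fall short of the full conjecture: they do not address the range
in which $m \geq 3$, $d \geq 3$, and $n + 1 < w^{24}$.

\begin{example}
  \label{exa:eight}
  Eight general points in $\PP^2 \times \PP^4$ lie on seven independent bilinear
  forms, so $h_Z(1) = 8$. In bidegree $(2,1)$, these forms have only $21$
  monomial multiples in a space of dimension $30$, so $h_Z(2) \geq 9$. In
  bidegree $(3,1)$, they have $42$ multiples in a space of dimension $50$.
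  Part~(ii) of Theorem~\ref{thm:small} shows that the $42$ multiples are
  independent, and the Hilbert function returns to $h_Z(3) = 8$.
\end{example}

We deduce Theorem~\ref{thm:main} from a statement in which the polynomial ring
plays no role.

\begin{theorem}
  \label{thm:maximalRank}
  Let $W$ be an irreducible representation, of dimension $w$, of a connected
  linear algebraic group $G$, and let $U \subseteq W$ be any subspace of dimension
  $u$. If $t \geq w^{24}$, then, for every $r$ and for general
  $g_1, \dotsc, g_r \in G$ and $b_1, \dotsc, b_r \in \CC^t$, the subspace
  $\sum_{i=1}^r g_i U \otimes b_i$ of $W \otimes \CC^t$ has dimension
  $\min\{ru, tw\}$.
\end{theorem}

\noindent
The proof has two steps. In Section~\ref{sec:blocks}, invariant theory produces one
pair $(r,t)$ for which the sum is direct and fills $W \otimes \CC^t$. Results of
this kind, which control sufficiently divisible dimension vectors or limits along a
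ray, go back to King~\cite{King} and Crawley-Boevey~\cite{CB}; we use the effective
version due to Derksen and Makam~\cite{DM}. In Section~\ref{sec:defect}, we reach
all large $t$ by chaining together copies of this one solution, so that each chain
cancels a relation against a missing vector. This step adapts the Wong sequences
used to increase the rank of a matrix in \cite{IKQS} and \cite{IQS}.

Several neighboring problems have been studied. Domanov and De
Lathauwer~\cite{DD} and Johnston, Lovitz, and Vijayaraghavan~\cite{JLV} find the
rank-one matrices in a linear space by means of other linear systems. On a single
projective space, ideals generated by the lowest-degree equations of general points
are the chopped ideals of \cite{GKT}. Taveira Blomenhofer and Casarotti~\cite{BC}
use irreducibility to show that sums of general translates of a subspace have the
expected dimension outside a window of values of $r$.
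Theorem~\ref{thm:maximalRank} shows that no window remains after tensoring the
translates with general vectors in a large space.

\subsection*{Conventions}

We work over $\CC$, and all vector spaces are finite-dimensional. Points of $\PP^m$
and $\PP^n$ are lines in $V := \CC^{m+1}$ and $\CC^{n+1}$ respectively. We regard
$\Sym^j V$ as the space of symmetric tensors in $V^{\otimes j}$, so that
$S_{(j,1)}$ is dual to $\Sym^j V \otimes \CC^{n+1}$. A property of general elements
of an irreducible variety is one that holds on a nonempty Zariski open subset.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{From Hilbert Functions to Configurations}
\label{sec:configurations}

\noindent
This section expresses $h_Z(d)$ in terms of a linear map to which each point of $Z$
contributes its own summand. Unlike the ideal $J$, this map behaves well when the
points collide, so we may test its rank on very special collections.

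\begin{definition}
  Let $W$ be a representation of a connected linear algebraic group $G$ and let
  $U \subseteq W$ be a subspace. A \define{configuration of type $(r,t)$} consists
  of a vector space $B$ of dimension $t$, translates $U_1, \dotsc, U_r$ of $U$
  under $G$, and vectors $b_1, \dotsc, b_r \in B$. Its associated map is
  \[
    \Phi \colon \bigoplus_{i=1}^r U_i \longrightarrow W \otimes B \, , \qquad
    (z_1, \dotsc, z_r) \longmapsto \sum_{i=1}^r z_i \otimes b_i \, .
  \]
  The configuration is \define{independent} if $\Phi$ is injective, and its
  \define{defect} is the minimum of $\dim \Ker \Phi$ and $\dim \Coker \Phi$.
\end{definition}

\noindent
We allow the $U_i$ and the $b_i$ to repeat. Configurations with $B = \CC^t$ are
parametrized by the irreducible variety $(G \times \CC^t)^r$, on which the rank of
$\Phi$ is lower semicontinuous. Hence, if one configuration of a given type has
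defect zero, then so does the general one. The \define{direct sum} of
configurations on $B$ and $B'$ is the configuration on $B \oplus B'$ obtained by
concatenating their lists; its map is $\Phi \oplus \Phi'$.

For the application to points, fix $d \geq 2$, take $G := \GL(V)$, and set
\[
  W := (\Sym^{d-1} V \otimes V) / \Sym^d V \, .
\]
By the Pieri rule, this is the irreducible representation indexed by the partition
$(d-1,1)$. For a nonzero $p \in V$, let $U_p \subseteq W$ be the image of
$\Sym^{d-1} V \otimes p$. These subspaces form a single $G$-orbit. A symmetric
tensor that lies in $V^{\otimes (d-1)} \otimes p$ is a multiple of
$p^{\otimes d}$, so we have
\begin{equation}
  \label{eqn:Up}
  U_p \cong \Sym^{d-1} V / \CC p^{\otimes (d-1)} \, .
\end{equation}
Thus, the integers $u$ and $w$ in \eqref{eqn:uw} are the dimensions of $U_p$ and
$W$. Given pairs $(p_i, b_i) \in (V \setminus \{0\}) \times B$ for
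$1 \leq i \leq r$, we write $\Phi_d$ for the map of the configuration
$(U_{p_i}, b_i)$.

\begin{proposition}
  \label{pro:dictionary}
  Let $Z \subset \PP^m \times \PP^n$ consist of the points $([p_i],[b_i])$ for
  $1 \leq i \leq r$. If the tensors $p_i \otimes b_i$ are linearly independent,
  then we have $h_Z(d) = r + \dim \Ker \Phi_d$ for all $d \geq 2$.
\end{proposition}

\begin{proof}
  Set $B := \CC^{n+1}$ and let $R \subseteq V \otimes B$ be the span of the
  $p_i \otimes b_i$, so that $J_{(1,1)}$ is the annihilator of $R$. Since
  $J_{(d,1)} = S_{(d-1,0)} \cdot J_{(1,1)}$, the dual of $(S/J)_{(d,1)}$ is
  \[
    (\Sym^d V \otimes B) \cap (\Sym^{d-1} V \otimes R)
    = \Ker \bigl( \Sym^{d-1} V \otimes R \longrightarrow W \otimes B \bigr) \, .
  \]
  The given basis of $R$ identifies $\Sym^{d-1} V \otimes R$ with
  $(\Sym^{d-1} V)^{\oplus r}$. The displayed map is then the surjection onto
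  $\bigoplus_i U_{p_i}$ followed by $\Phi_d$. By \eqref{eqn:Up}, this surjection
  has a kernel of dimension $r$.
\end{proof}

Rank-one tensors span $V \otimes \CC^{n+1}$, so the hypothesis of
Proposition~\ref{pro:dictionary} holds for $r \leq (m+1)(n+1)$ general points. To
prove that $h_Z(d) = r$ for such points, it therefore suffices to exhibit a single
independent configuration of type $(r, n+1)$. Independence also persists in higher
degrees.

\begin{lemma}
  \label{lem:persistence}
  If $d \geq 2$ and $\Phi_d$ is injective, then $\Phi_{d+1}$ is injective.
\end{lemma}

\begin{proof}
  Suppose that $f_1, \dotsc, f_r \in \Sym^d V$ and that
  $\sum_i f_i \otimes p_i \otimes b_i$ lies in $\Sym^{d+1} V \otimes B$.
  Contracting the first factor with any $\xi \in V^*$ gives an element of
  $\Sym^d V \otimes B$. Since $\Phi_d$ is injective, every such contraction of
  $f_i$ is a multiple of $p_i^{\otimes (d-1)}$. Hence, the symmetric tensor $f_i$
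  lies in $V \otimes p_i^{\otimes (d-1)}$. As $d \geq 2$, it is a multiple of
  $p_i^{\otimes d}$, so its image in the source of $\Phi_{d+1}$ is zero.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Existence of Stable Blocks}
\label{sec:blocks}

\noindent
We next construct the configuration from which the others are assembled.
Throughout this section and the following one, $G$, $W$, and $U$ are as in
Theorem~\ref{thm:maximalRank}.

\begin{definition}
  \label{def:block}
  A configuration of type $(r,t)$ with $t \geq 1$ is a \define{stable block} if
  its map is an isomorphism and every subspace $0 \neq Y \subsetneq W$ satisfies
  $\sum_{i=1}^r \dim (U_i \cap Y) < t \dim Y$.
\end{definition}

\noindent
Consider the algebra
$A := \{ \alpha \in \End(W) : \text{$\alpha(gU) \subseteq gU$ for all
  $g \in G$} \}$. We will see in the proof of Theorem~\ref{thm:maximalRank} that
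the essential case is $A = \CC$.

\begin{proposition}
  \label{pro:block}
  If $0 < u < w$ and $A = \CC$, then there exists a stable block of type
  $(r_1, t_1)$ with $t_1 \leq w^{11}$.
\end{proposition}

The proof requires two lemmas. The first is a Harder--Narasimhan argument showing
that a general translate of $U$ meets a fixed subspace in less than its
proportional share.

\begin{lemma}
  \label{lem:generic}
  Assume that $A = \CC$. For each subspace $0 \neq Y \subsetneq W$, a general
  $g \in G$ satisfies $w \dim (gU \cap Y) < u \dim Y$.
\end{lemma}

\begin{proof}
  For any subspace $Y \subseteq W$, set
  $\theta(Y) := w \min_{g \in G} \dim(gU \cap Y) - u \dim Y$. The minimum is
  attained on a dense open subset of $G$, so one element $g$ attains it for any
  finite list of subspaces. Since $gU \cap (Y + Y')$ contains
  $(gU \cap Y) + (gU \cap Y')$, we obtain
  \[
    \theta(Y + Y') + \theta(Y \cap Y') \geq \theta(Y) + \theta(Y') \, .
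  \]
  Call a subspace tight if it maximizes $\theta$. The tight subspaces are closed
  under sums, intersections, and the action of $G$. The largest one is
  $G$-invariant, so it is $0$ or $W$. Because $\theta(0) = \theta(W) = 0$, the
  maximum of $\theta$ is zero.

  It remains to show that $0$ and $W$ are the only tight subspaces. Let $Y$ be a
  nonzero tight subspace of least dimension. A translate of $Y$ either lies in a
  given tight subspace or meets it in zero. As the translates of $Y$ span $W$,
  adding them one at a time yields $W = Y_1 \oplus \dotsb \oplus Y_k$, where each
  $Y_j$ is a translate of $Y$. For general $g$, tightness gives
  $\sum_j \dim(gU \cap Y_j) = u$, so $gU = \bigoplus_j (gU \cap Y_j)$. Thus, the
  projection of $W$ onto $Y_1$ preserves $gU$ for general $g$. This is a closed
  condition on $g$, so the projection belongs to $A = \CC$. We conclude that
  $Y = W$.
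\end{proof}

The second lemma finds finitely many translates that work for all subspaces at
once.

\begin{lemma}
  \label{lem:finite}
  Assume that $0 < u < w$ and $A = \CC$, and set $N := w^4$. There exist
  translates $U_1, \dotsc, U_N$ of $U$ such that every subspace
  $0 \neq Y \subsetneq W$ satisfies
  \begin{equation}
    \label{eqn:stable}
    w \sum_{j=1}^N \dim (U_j \cap Y) < N u \dim Y \, .
  \end{equation}
\end{lemma}

\begin{proof}
  Let $X$ be the disjoint union of the Grassmannians of nonzero proper subspaces
  of $W$; it has dimension $D := \lfloor w^2/4 \rfloor$. Say that
  $(g,Y) \in G \times X$ is exceptional if $w \dim (gU \cap Y) \geq u \dim Y$.
  The exceptional pairs form a closed subset and, by Lemma~\ref{lem:generic}, its
  fibers over $X$ have dimension at most $\dim G - 1$. Hence, the set of
  $(g_0, \dotsc, g_D, Y)$ for which every $(g_j, Y)$ is exceptional has dimension
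  at most
  \[
    D + (D+1)(\dim G - 1) < \dim G^{D+1} \, ,
  \]
  and it does not dominate $G^{D+1}$. It follows that, for general
  $g_1, \dotsc, g_N$, each $Y$ is exceptional for at most $D$ of the $g_j$. Set
  $U_j := g_j U$. The integer $w \dim (U_j \cap Y) - u \dim Y$ is at most
  $wu - 1$ when $(g_j, Y)$ is exceptional, and at most $-1$ otherwise. The sum of
  these integers is therefore at most $Dwu - N < 0$.
\end{proof}

To turn this inequality into an isomorphism, we use a known result on spaces of
matrices. It combines the description of the null cone for the left-right action,
found in \cite{King} and \cite{BD}, with Theorem~1.8 in \cite{DM}.

\begin{theorem}[Derksen--Makam]
  \label{thm:DM}
  Let $E$ and $F$ be vector spaces of the same dimension $M \geq 1$, and let
  $\cB \subseteq \Hom(E,F)$ be a linear subspace. If every subspace
  $E' \subseteq E$ satisfies $\dim \sum_{\beta \in \cB} \beta(E') \geq \dim E'$,
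  then $\cB \otimes \End(\CC^M)$ contains an isomorphism
  $E \otimes \CC^M \to F \otimes \CC^M$.
\end{theorem}

\begin{proof}[Proof of Proposition~\ref{pro:block}]
  Choose $U_1, \dotsc, U_N$ as in Lemma~\ref{lem:finite}, and let
  $\iota_j \colon U_j \to W$ be the inclusions. The spaces
  $E := \bigoplus_{j=1}^N U_j \otimes \CC^w$ and $F := W \otimes \CC^{Nu}$ both
  have dimension $M := Nuw$. Let $\cB$ consist of the maps $E \to F$ whose
  restriction to the $j$-th summand has the form $\iota_j \otimes \gamma_j$, where
  the $\gamma_j \in \Hom(\CC^w, \CC^{Nu})$ are arbitrary.

  Given $E' \subseteq E$, let $Y_j \subseteq U_j$ be the smallest subspace such
  that $Y_j \otimes \CC^w$ contains the projection of $E'$ to the $j$-th summand,
  and set $Y := \sum_j Y_j$. Taking one $\gamma_j$ of rank one and the others
  zero shows that $\sum_{\beta \in \cB} \beta(E') = Y \otimes \CC^{Nu}$. On the
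  other hand, we have
  \[
    \dim E' \leq w \sum_{j=1}^N \dim (U_j \cap Y) \leq Nu \dim Y \, ,
  \]
  where the second inequality is \eqref{eqn:stable} unless $Y$ is $0$ or $W$, in
  which case it is an equality. Hence, Theorem~\ref{thm:DM} provides matrices
  $\Gamma_j \in \Hom(\CC^{Mw}, \CC^{MNu})$ such that the maps
  $\iota_j \otimes \Gamma_j$ define an isomorphism
  $\bigoplus_j U_j \otimes \CC^{Mw} \to W \otimes \CC^{MNu}$.

  This isomorphism is the map of the configuration in which $U_j$ appears $Mw$
  times, paired with the columns of $\Gamma_j$. Its type is
  $(r_1, t_1) = (MNw, MNu)$, and multiplying \eqref{eqn:stable} by $M$ gives the
  inequality in Definition~\ref{def:block}. Finally, we have
  $t_1 = N^2 u^2 w \leq w^{11}$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Removing the Defect}
\label{sec:defect}

\noindent
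This section proves Theorems~\ref{thm:maximalRank} and~\ref{thm:main}. Taking the
direct sum with a stable block changes neither the kernel nor the cokernel of a
configuration. The key point is that several blocks, suitably coupled, can shrink
both.

\begin{proposition}
  \label{pro:augment}
  Suppose that there is a stable block of type $(r_1, t_1)$. Given a configuration
  of type $(r,t)$ with positive defect, there exists a configuration of type
  $(r + w r_1, t + w t_1)$ with strictly smaller defect.
\end{proposition}

Write the stable block as $(U'_j, b'_j)$ for $1 \leq j \leq r_1$, with
$b'_j \in B'$, and let $\Phi'$ be its map. For an index $j$ and a vector
$\beta \in B'$, we define the \define{transfer operator}
$T_{j,\beta} \in \End(W)$ by letting $T_{j,\beta}(z) \in U'_j \subseteq W$ be the
$j$-th component of $(\Phi')^{-1}(z \otimes \beta)$. Stability says that these
operators have no common invariant subspace.

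\begin{lemma}
  \label{lem:path}
  For any nonzero $z \in W$ and nonzero $\psi \in W^*$, there exist transfer
  operators $T_1, \dotsc, T_k$, with $0 \leq k < w$, such that
  $\psi(T_k \dotsm T_1 z) \neq 0$.
\end{lemma}

\begin{proof}
  If a subspace $Y$ is invariant under every transfer operator, then
  $(\Phi')^{-1}(Y \otimes B')$ lies in $\bigoplus_j (U'_j \cap Y)$. This gives
  $t_1 \dim Y \leq \sum_j \dim(U'_j \cap Y)$, so $Y$ is $0$ or $W$. Let $Y_k$ be
  the span of the images of $z$ under products of at most $k$ transfer operators.
  The chain $\CC z = Y_0 \subseteq Y_1 \subseteq \dotsb$ increases strictly until
  it reaches an invariant subspace. Hence, we have $Y_{w-1} = W$, and $\psi$ is
  nonzero on one of the vectors spanning $Y_{w-1}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:augment}]
  Let $(U_i, b_i)$, with $b_i \in B$, be the given configuration and let $\Phi$ be
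  its map. Since the defect is positive, there is an element
  $\zeta \in \Ker \Phi$ with a nonzero component $\zeta_{i_0}$, and there is a
  nonzero functional $\Psi$ on $W \otimes B$ with $\Psi \circ \Phi = 0$. Choose
  $c \in B$ such that the functional $\psi(z) := \Psi(z \otimes c)$ is nonzero.
  Lemma~\ref{lem:path} provides $k < w$ and operators
  $T_\nu = T_{j_\nu, \beta_\nu}$, for $1 \leq \nu \leq k$, such that
  $\psi(T_k \dotsm T_1 \zeta_{i_0}) \neq 0$. Define
  \[
    \Theta \colon \bigoplus_{i=1}^r U_i \longrightarrow W \otimes B \, , \qquad
    \Theta(z) := (T_k \dotsm T_1 z_{i_0}) \otimes c \, .
  \]
  As $\Psi(\Theta \zeta) \neq 0$, the vector $\Theta \zeta$ is not in the image of
  $\Phi$. Fix a complement $C$ to $\Ker \Phi$. For $\varepsilon \neq 0$, the image
  of $\Phi + \varepsilon \Theta$ contains
  $(\Phi + \varepsilon \Theta)(C) + \CC \, \Theta \zeta$. The latter space has
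  dimension $1 + \rank \Phi$ when $\varepsilon = 0$, and hence for general
  $\varepsilon$. We may therefore fix $\varepsilon$ such that
  \begin{equation}
    \label{eqn:drop}
    \dim \Ker (\Phi + \varepsilon \Theta) < \dim \Ker \Phi \, .
  \end{equation}

  We now realize $\Ker(\Phi + \varepsilon \Theta)$ as the kernel of a
  configuration. If $k = 0$, then it suffices to replace $b_{i_0}$ by
  $b_{i_0} + \varepsilon c$. Otherwise, form the direct sum of the given
  configuration with $k$ copies of the block. Let $B'_\nu$ denote the $\nu$-th
  copy of $B'$ and regard $\beta_\nu$ as an element of $B'_\nu$. Keeping all the
  subspaces fixed, alter $k+1$ of the vectors:
  \begin{itemize}
  \item subtract $\beta_1$ from $b_{i_0}$;
  \item for $1 \leq \nu < k$, subtract $\beta_{\nu+1}$ from the vector
    $b'_{j_\nu}$ in the $\nu$-th copy;
  \item add $\varepsilon c$ to the vector $b'_{j_k}$ in the $k$-th copy.
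  \end{itemize}
  Write an element in the source of the resulting map as
  $(z, z^{(1)}, \dotsc, z^{(k)})$, where $z \in \bigoplus_i U_i$ and
  $z^{(\nu)} \in \bigoplus_j U'_j$. Separating the components in
  $W \otimes B'_1, \dotsc, W \otimes B'_k$, and $W \otimes B$, we see that this
  element lies in the kernel if and only if
  \begin{align*}
    \Phi' z^{(1)} &= z_{i_0} \otimes \beta_1 \, , \\
    \Phi' z^{(\nu)} &= z^{(\nu-1)}_{j_{\nu-1}} \otimes \beta_\nu
      \qquad \text{for $2 \leq \nu \leq k$,} \\
    \Phi z &= - \varepsilon \, z^{(k)}_{j_k} \otimes c \, .
  \end{align*}
  Since $\Phi'$ is invertible, the first $k$ equations determine
  $z^{(1)}, \dotsc, z^{(k)}$ from $z$ without constraining $z$, and they give
  $z^{(\nu)}_{j_\nu} = T_\nu \dotsm T_1 z_{i_0}$. The last equation becomes
  $(\Phi + \varepsilon \Theta) z = 0$, as required.

  Taking the direct sum with $w - k$ further blocks produces a configuration of
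  type $(r + wr_1, t + wt_1)$ with the same kernel. By \eqref{eqn:drop}, this
  kernel is smaller than $\Ker \Phi$. Because $r_1 u = t_1 w$, the dimension of
  the cokernel has decreased by the same amount.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:maximalRank}]
  We must find a configuration of type $(r,t)$ with defect zero. This is clear
  when $u = 0$. When $u = w$, it suffices to choose vectors $b_i$ that span a
  space of dimension $\min\{r,t\}$. Thus, we assume that $0 < u < w$, and we
  induct on $w$.

  We first reduce to the case $A = \CC$. The group $G$ acts on $A$ by
  conjugation. The Jacobson radical of $A$ is nilpotent, so it carries $W$ onto a
  proper $G$-invariant subspace and must be zero. Being connected, $G$ fixes each
  central idempotent of $A$, and irreducibility forces these idempotents to be $0$
  or $1$. Hence, the algebra $A$ is simple, and we can write
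  $W = W_1 \otimes W_2$ with $A = 1 \otimes \End(W_2)$. As $U$ is an
  $A$-submodule, it has the form $\overline{U} \otimes W_2$. By the
  Skolem--Noether Theorem, each element of $G$ acts as a tensor product of
  automorphisms of $W_1$ and $W_2$, and conjugation on $\End(W_1) \otimes 1$
  defines a homomorphism $G \to \PGL(W_1)$. The preimage in $\GL(W_1)$ of its
  image is a connected group acting irreducibly on $W_1$. Every configuration for
  $\overline{U} \subset W_1$ gives one for $U \subset W$, whose map is obtained by
  tensoring with $W_2$. If $\dim W_2 > 1$, then the induction hypothesis completes
  the proof.

  Now assume that $A = \CC$. Proposition~\ref{pro:block} supplies a stable block
  of type $(r_1, t_1)$ with $t_1 \leq w^{11}$. Deleting a pair $(U_i, b_i)$
  preserves injectivity and adding one preserves surjectivity, so we may assume
  that $r$ is $\lfloor tw/u \rfloor$ or $\lceil tw/u \rceil$. Write
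  $t = q t_1 + t_0$ with $0 \leq t_0 < t_1$, and set $r_0 := r - q r_1$. Since
  $r_1 = t_1 w/u$, the integer $r_0$ is $\lfloor t_0 w/u \rfloor$ or
  $\lceil t_0 w/u \rceil$; in particular, it is nonnegative.

  Start with any configuration of type $(r_0, t_0)$. Its defect is at most
  $t_0 w < t_1 w$. After at most $t_1 w$ applications of
  Proposition~\ref{pro:augment}, we reach a configuration of defect zero and type
  $(r_0 + q' r_1, t_0 + q' t_1)$, where $q' \leq t_1 w^2$. The inequalities
  $t \geq w^{24} \geq t_1^2 w^2$ imply that $q \geq t_1 w^2 \geq q'$. The direct
  sum with $q - q'$ more blocks has type $(r,t)$ and defect zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Apply Theorem~\ref{thm:maximalRank}, with $t = n+1$, to the representation $W$
  of $\GL(V)$ and the subspace $U_p$ from Section~\ref{sec:configurations}. For
  general points, the map $\Phi_d$ has maximal rank, so
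  $\dim \Ker \Phi_d = \max\{0, ru - (n+1)w\}$. The formula now follows from
  Proposition~\ref{pro:dictionary}.
\end{proof}

\begin{example}
  \label{exa:needed}
  Theorem~\ref{thm:maximalRank} does need some lower bound on $t$. When $d = 2$,
  we have $W = \bigwedge^2 V$ and $U_p = p \wedge V$. If $m \geq 3$, then
  $2u \leq w$, but $U_p \cap U_q$ contains $p \wedge q$. Hence, every
  configuration of type $(2,1)$ has positive defect.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Configurations in Degree Two}
\label{sec:two}

\noindent
When $d = 2$, explicit configurations with $t = 2$ and $t = 3$ replace the stable
blocks, and they show that the failure of independence in Example~\ref{exa:needed}
is confined to $t = 1$. In this section, we have $W = \bigwedge^2 V$ and
$U_p = p \wedge V$.

\begin{proposition}
  \label{pro:two}
  If $N := \dim V \geq 1$ and $t \geq 2$, then there exists an independent
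  configuration of type $(\lfloor tN/2 \rfloor, t)$.
\end{proposition}

The case $t = 3$ uses the following observation. Let $c_1, c_2, c_3$ be the
standard basis of $\CC^3$.

\begin{lemma}
  \label{lem:triple}
  Let $R \subseteq V \otimes \CC^3$ be spanned by
  $r := \lfloor 3N/2 \rfloor$ general tensors $p_i \otimes b_i$. If
  $h_1, h_2, h_3 \in V$ and the three tensors $h_a \otimes c_a$ are congruent
  modulo $R$, then $h_1 = h_2 = h_3 = 0$.
\end{lemma}

\begin{proof}
  Write $b_i = \sum_a b_{i,a} c_a$, and consider the linear equations
  \begin{equation}
    \label{eqn:triple}
    \lambda^{(1)} + \lambda^{(2)} + \lambda^{(3)} = 0
    \qquad \text{and} \qquad
    \sum_{i=1}^r \lambda^{(a)}_i b_{i,a} \, p_i = 0
    \quad \text{for $1 \leq a \leq 3$}
  \end{equation}
  in three vectors $\lambda^{(a)} \in \CC^r$. We claim that they have only the
  zero solution. This is an open condition, so it suffices to check one choice of
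  the $b_i$. Since $3(r - N) \leq r$, there are disjoint subsets $I_1, I_2, I_3$
  of $\{1, \dotsc, r\}$, each of size $r - N$. Set $b_{i,a} := 0$ for $i \in I_a$
  and $b_{i,a} := 1$ otherwise. Any $N$ of the $p_i$ are independent, so
  $\lambda^{(a)}$ is supported on $I_a$. The first equation then proves the claim.

  The tensors $\tau_1 := h_2 \otimes c_2 - h_3 \otimes c_3$,
  $\tau_2 := h_3 \otimes c_3 - h_1 \otimes c_1$, and
  $\tau_3 := h_1 \otimes c_1 - h_2 \otimes c_2$ lie in $R$ and sum to zero, and
  $\tau_a$ has no component along $c_a$. Hence, their coordinate vectors in the
  basis $p_i \otimes b_i$ of $R$ satisfy \eqref{eqn:triple}. It follows that each
  $\tau_a$ vanishes, and so does each $h_a$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro:two}]
  Every $t \geq 2$ is a sum of twos and at most one three. By taking direct sums,
  it suffices to treat $t = 2$ and $t = 3$.

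  For $t = 2$, let $p_1, \dotsc, p_N$ be a basis of $V$ and let
  $b_1, \dotsc, b_N \in \CC^2$ be pairwise independent. Suppose that
  $\sum_i (p_i \wedge f_i) \otimes b_i = 0$, where $f_i = \sum_j f_{i,j} p_j$. For
  $i < j$, the coefficient of $p_i \wedge p_j$ is $f_{i,j} b_i - f_{j,i} b_j$, so
  $f_{i,j} = f_{j,i} = 0$. Thus, every $p_i \wedge f_i$ vanishes.

  For $t = 3$, we induct on $N$. If $N = 1$, then $U_p = 0$. If $N = 2$, then we
  may take the three vectors $b_i$ to be a basis. For $N \geq 3$, write
  $V = V' \oplus V''$ with $\dim V'' = 2$. Choose $\lfloor 3N/2 \rfloor - 3$
  general pairs $(p_i, b_i)$ in $V' \times \CC^3$. Adjoin the three pairs
  $(v_a, c_a)$, where $v_1, v_2$ is a basis of $V''$ and $v_3 := -v_1 - v_2$.
  Suppose that
  \[
    \sum_i (p_i \wedge f_i) \otimes b_i
    + \sum_{a=1}^3 (v_a \wedge h_a) \otimes c_a = 0 \, ,
  \]
  and decompose $f_i = f'_i + f''_i$ and $h_a = h'_a + h''_a$ along
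  $V' \oplus V''$. The component in $\bigwedge^2 V' \otimes \CC^3$, together with
  the induction hypothesis, gives $p_i \wedge f'_i = 0$. The component in
  $\bigwedge^2 V'' \otimes \CC^3$ gives $v_a \wedge h''_a = 0$. The remaining
  component is the equation
  \[
    \sum_i (p_i \otimes b_i) \otimes f''_i
    = \sum_{a=1}^3 (h'_a \otimes c_a) \otimes v_a
  \]
  in $V' \otimes \CC^3 \otimes V''$. Comparing the coefficients of $v_1$ and $v_2$
  shows that the tensors $h'_a \otimes c_a$ are congruent modulo the span of the
  $p_i \otimes b_i$. Lemma~\ref{lem:triple}, applied to $V'$, yields $h'_a = 0$.
  Since the $p_i \otimes b_i$ are independent, we also obtain $f''_i = 0$.
  Therefore, all of the terms $p_i \wedge f_i$ and $v_a \wedge h_a$ vanish.
\end{proof}

\begin{proof}[Proof of part~(i) of Theorem~\ref{thm:small}]
  For $d = 2$, we have $w/u = (m+1)/2$. Deleting pairs from the configuration in
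  Proposition~\ref{pro:two} gives an independent configuration of type $(r, n+1)$
  for every $r \leq (n+1)w/u$. Proposition~\ref{pro:dictionary} completes the
  proof.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Points over the Projective Plane}
\label{sec:plane}

\noindent
When $m = 2$, we reverse the problem: we choose the sheaf of syzygies on the
bilinear forms first, and then construct points to match it. A \define{Steiner
sheaf} on $\PP^2$ is the cokernel of an injective map $\cO(-1)^a \to \cO^b$; it has
rank $b - a$ and first Chern class $a$. We record two standard facts. The first
shows, in particular, that being a Steiner sheaf is an open condition in flat
families.

\begin{lemma}
  \label{lem:steiner}
  A coherent sheaf $\cF$ on $\PP^2$ is a Steiner sheaf if and only if the groups
  $H^0\bigl(\cF(-1)\bigr)$, $H^1\bigl(\cF(-1)\bigr)$, and
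  $H^2\bigl(\cF(-2)\bigr)$ vanish.
\end{lemma}

\begin{proof}
  A Steiner sheaf satisfies these conditions by the long exact sequence in
  cohomology. Conversely, the conditions imply that $\cF$ is $0$-regular and has
  no sections in negative twists. The module $\bigoplus_j H^0\bigl(\cF(j)\bigr)$
  is then generated in degree zero and has a linear resolution. Its depth is at
  least two, so this resolution has length at most one.
\end{proof}

The second fact concerns a vector bundle $\cL$ and an integer
$0 \leq k \leq h^0(\cL)$: there exist a set $P$ of $k$ distinct points and a
surjection $\cL \to \cO_P$ that is surjective on global sections. Indeed, a nonzero
section is nonzero at a general point, so we can add the points one at a time. We
call the kernel a \define{modification of $\cL$ at $k$ points}.

The next lemma is an instance of the weak Brill--Noether theorem of G\"ottsche and
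Hirschowitz~\cite{GH}. We include a short proof by modifications, in the manner of
\cite{CH}. A torsion-free sheaf $\cF$ on $\PP^2$ is \define{prioritary} if
$\Ext^2\bigl(\cF, \cF(-1)\bigr) = 0$. We use the theorem of Hirschowitz and
Laszlo~\cite{HL} that the stack of prioritary sheaves on $\PP^2$ with fixed rank
and Chern classes is irreducible whenever it is nonempty.

\begin{lemma}
  \label{lem:natural}
  Let $a \geq 1$, $\rho \geq 2$, and $e$ be integers with $e \rho \geq 2a$. There
  exists a locally-free Steiner sheaf $\cG$, of rank $\rho$ and first Chern class
  $a$, such that $H^1\bigl(\cG^\vee(e-1)\bigr) = 0$.
\end{lemma}

\begin{proof}
  Since $\rho \geq 2$, the cokernel $\cG_0$ of a general map
  $\cO(-1)^a \to \cO^{a+\rho}$ is locally free. It is prioritary because
  $H^1(\cG_0) = H^2\bigl(\cG_0(-1)\bigr) = 0$. Hence,
  $\cK_0 := \cG_0^\vee(e-1)$ is also prioritary. Its slope is
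  $e - 1 - a/\rho \geq e/2 - 1 > -1$, and we have
  \[
    \chi(\cK_0) = (a+\rho) \binom{e+1}{2} - a \binom{e+2}{2}
    = \frac{(e+1)(e\rho - 2a)}{2} \geq 0 \, .
  \]
  In the stack of prioritary sheaves containing $\cK_0$, consider the locally-free
  $\cK$ for which $\cK^\vee(e-1)$ is a Steiner sheaf. They form a nonempty open
  substack by Lemma~\ref{lem:steiner}. By irreducibility and semicontinuity, it
  suffices to find any member of the stack with $H^1 = 0$.

  Let $\cL$ be the direct sum of copies of $\cO(j)$ and $\cO(j+1)$, with
  $j \geq -1$, that has the same rank and degree as $\cK_0$. It has no higher
  cohomology. For a sheaf of rank $\rho$ and slope $\mu$, the Riemann--Roch
  Theorem gives $\chi = \rho \bigl( \tfrac12 (\mu+1)(\mu+2) - \Delta \bigr)$,
  where $\Delta := \mu^2/2 - \operatorname{ch}_2/\rho$. Since
  $\Delta(\cL) \leq 0$ and $\Delta(\cK_0) = a(a+\rho)/(2\rho^2) > 0$, the integer
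  $k := \chi(\cL) - \chi(\cK_0)$ satisfies $0 \leq k \leq h^0(\cL)$. A
  modification $\cL'$ of $\cL$ at $k$ points has the rank and Chern classes of
  $\cK_0$, and $H^1(\cL') = 0$. Finally, $\cL'$ is prioritary because
  $\Ext^2\bigl(\cL', \cL'(-1)\bigr)$ is dual to $\Hom\bigl(\cL', \cL'(-2)\bigr)$,
  which embeds in $\Hom\bigl(\cL, \cL(-2)\bigr) = 0$.
\end{proof}

\begin{proof}[Proof of part~(ii) of Theorem~\ref{thm:small}]
  Set $t := n+1$. If $m = 1$, then $r \leq n$, and any configuration with linearly
  independent $b_i$ is independent. Assume that $m = 2$, so
  $w/u = 2(d+1)/(d+2)$. With $\rho := 2t - r$, the hypotheses in
  Conjecture~\ref{con:TV} become $\rho \geq 2$ and $(d+2)\rho \geq 2t$. If
  $2r \leq 3t$, then Proposition~\ref{pro:two} and Lemma~\ref{lem:persistence}
  give an independent configuration. Otherwise, the integer $a := t - 2\rho$ is
  positive and $(d-2)\rho \geq 2a$. Lemma~\ref{lem:natural} provides a
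  locally-free Steiner sheaf $\cG$, of rank $\rho$ and first Chern class $a$, such
  that
  \begin{equation}
    \label{eqn:vanishing}
    H^1\bigl(\cG^\vee(d-3)\bigr) = 0 \, .
  \end{equation}

  The bundle $\cG(1)$ has no higher cohomology, and
  $h^0\bigl(\cG(1)\bigr) = 2a + 3\rho = r$. Let $\cF(-1)$ be a modification of
  $\cG(1)$ at a set $P$ of $r$ points $[p_1], \dotsc, [p_r]$. We have
  $H^0\bigl(\cF(-1)\bigr) = H^1\bigl(\cF(-1)\bigr) = 0$ and
  $H^2\bigl(\cF(-2)\bigr) = H^2(\cG) = 0$. By Lemma~\ref{lem:steiner}, $\cF$ is a
  Steiner sheaf. Its rank is $\rho$ and its first Chern class is $a + 2\rho = t$,
  so it has a resolution
  \[
    0 \longrightarrow \cO(-1)^t \longrightarrow \cO^{t+\rho} \longrightarrow \cF
    \longrightarrow 0 \, .
  \]
  Since $\cG(2)/\cF \cong \cO_P$, we have $\cF^\vee = \cG^\vee(-2)$ and
  $\mathcal{E}\!xt^1(\cF, \cO) \cong \cO_P$. Dualizing the resolution and twisting
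  yields the exact sequence
  \[
    0 \longrightarrow \cG^\vee(-3) \longrightarrow \cO(-1)^{t+\rho}
    \longrightarrow \cO^t \longrightarrow \cO_P \longrightarrow 0 \, .
  \]
  At the point $[p_i]$, the last map is given by a nonzero vector
  $b_i \in \CC^t$. Let $Z \subset \PP^2 \times \PP^n$ consist of the points
  $([p_i],[b_i])$, and let $\cE$ be the kernel of $\cO^t \to \cO_P$. By
  construction, $H^0\bigl(\cE(j)\bigr)$ is the space of all forms of bidegree
  $(j,1)$ that vanish on $Z$. For each $j$, we have the exact sequence
  \[
    0 \longrightarrow \cG^\vee(j-3) \longrightarrow \cO(j-1)^{t+\rho}
    \longrightarrow \cE(j) \longrightarrow 0 \, .
  \]

  When $j = 1$, the sheaf on the left is Serre dual to $\cG(-1)$, so it has no
  cohomology. Hence, $J_{(1,1)} = H^0\bigl(\cE(1)\bigr)$ is identified with
  $H^0(\cO^{t+\rho})$. This space has dimension $t + \rho = 3t - r$, so the
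  tensors $p_i \otimes b_i$ are independent. When $j = d$, the vanishing
  \eqref{eqn:vanishing} shows that
  $S_{(d-1,0)} \otimes J_{(1,1)} \to H^0\bigl(\cE(d)\bigr)$ is surjective. Thus,
  $J$ contains every form of bidegree $(d,1)$ that vanishes on $Z$, and
  $h_Z(d) \leq r$. Proposition~\ref{pro:dictionary} implies that $\Phi_d$ is
  injective for these points, and therefore for general points.
\end{proof}

\begin{example}
  For the eight points in Example~\ref{exa:eight}, we have $t = 5$, $\rho = 2$,
  and $a = 1$, so $\cG$ is the twisted tangent bundle $\mathcal{T}_{\PP^2}(-1)$.
  For $j \geq 1$, the excess $h_Z(j) - 8$ equals
  $h^1\bigl(\cG^\vee(j-3)\bigr) = h^1\bigl(\Omega_{\PP^2}(j-2)\bigr)$, which is
  one when $j = 2$ and zero otherwise.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Questions}
\label{sec:questions}

\noindent
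We have not tried to optimize the exponent in Theorem~\ref{thm:maximalRank}. Most
of it comes from the size of the stable block, whereas the only evident restriction
on a block of type $(r,t)$ is the equation $ru = tw$.

\begin{question}
  For the subspaces $U_p$ in Section~\ref{sec:configurations}, what is the least
  $t$ for which a stable block exists?
\end{question}

\noindent
Even the smallest conceivable block has $t = u/\gcd(u,w)$, so better blocks alone
cannot prove Conjecture~\ref{con:TV} for small $n$. The construction in
Section~\ref{sec:plane} does not have this limitation.

\begin{question}
  For $m \geq 3$, is there a direct construction of the sheaf of syzygies on the
  bilinear equations of general points in $\PP^m \times \PP^n$ from which one can
  read its cohomology?
\end{question}

Lastly, our proof of Theorem~\ref{thm:main} depends on the irreducibility of $W$,
which can fail over other fields.

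\begin{question}
  Does Theorem~\ref{thm:main} hold in every positive characteristic?
\end{question}

\end{document}
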